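\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\def\C{\mathbb{C}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\Sy{\mathrm{S}}
\def\gm{\mathrm{G}_{\mathrm m}}
\def\dd{\mathrm{d}}
\def\q{/\!\!/}

\begin{document}

\title{Three-dimensional algebras of invariants of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A50, 14L24, 14L30, 14B05}
\keywords{algebra of invariants, hypersurface, semi-invariant, compound Du Val singularity}

\begin{abstract}
Let $G$ be a connected semisimple complex algebraic group and let $V$ be a finite-dimensional $G$-module. Kempf proved in 1980 that $\C[V]^G$ is a polynomial algebra if its Krull dimension is two. We prove that if its Krull dimension is three, then $\C[V]^G$ is generated by at most four elements. More precisely, it is a polynomial algebra, the algebra of invariants of the binary quintic, or the coordinate algebra of a trinomial compound Du Val hypersurface. In dimension four, $V\q G$ need not be a hypersurface. We also prove that if a connected reductive group acts linearly with general orbits of codimension one, then its semi-invariants define an affine space or a trinomial compound Du Val hypersurface.
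\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a connected semisimple algebraic group over $\C$ and let $V$ be a finite-dimensional $G$-module. Write $R=\C[V]^G$ for the algebra of invariants, $Y=V\q G$ for its spectrum and $\pi\colon V\to Y$ for the quotient morphism. A module is \emph{coregular} if its algebra of invariants is polynomial. We are concerned with the restrictions that a small value of $\dim Y$ imposes on $R$, with no assumption on $G$ or $V$.

\subsection{}
We begin with what is known. The following statement was conjectured by Popov; see \cite[\S8.4]{PV}.

\begin{theo}[{\cite{Ke80}}]\label{tK}
If $\dim Y\leqslant2$, then $R$ is a polynomial algebra.
\end{theo}

Gurjar \cite{Gu} later showed that two-dimensional quotients by arbitrary reductive groups have quotient singularities.

Two classical examples for $\SL_2$ show that Theorem~\ref{tK} fails in dimension three \cite{El}. The invariants of the binary quintic are generated by elements $I_4,I_8,I_{12},I_{18}$, of the indicated degrees, with one relation of degree $36$. The joint invariants of a binary cubic and a linear form have four generators, with the relation $x^2+y^3+zw^2=0$.

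Both quotients are hypersurfaces, and the question is whether this is always so in dimension three. To our knowledge it has remained open. The available classifications fix the group \cite{Po}, or assume that it is simple \cite{KPV,Sc,Br}, or assume that the module is irreducible and coregular \cite{Li}.

\subsection{}
Our main theorem answers the question.

\begin{theo}\label{tA}
If $\dim Y=3$, then $R$ is generated by at most four elements. More precisely, $R$ is isomorphic to one of the following algebras:
\begin{enumerate}
\item[{\rm(1)}] the polynomial algebra in three variables;
\item[{\rm(2)}] the algebra of invariants of the binary quintic;
\item[{\rm(3)}] $\C[x,y,z,w]/(x^a+y^b+z^cw^d)$, where $a,b\geqslant2$, $c,d\geqslant1$,
$$\gcd(a,b)=\gcd(c,d)=1\quad\text{and}\quad\frac1a+\frac1b+\frac1{c+d}>1 .$$
\end{enumerate}
\end{theo}

In particular, the vertex of $Y$ is smooth or is a compound Du Val point. Indeed, the section $I_4=0$ in case (2) has type $\mathrm E_7$, and the section $z=w$ in case (3) is a Du Val singularity. We do not determine which exponents occur in case (3). The only example we know is the one above.

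The theorem does not extend to dimension four. Let $W=\Sy^3\C^2$ and let $\SL_2\times\SL_3$ act on $(W\otimes\C^3)\oplus(\C^3)^*$. By the fundamental theorems for $\SL_3$, we have $R=\C[W\oplus W]^{\SL_2}/(J)$, where $J$ is the invariant bilinear form on $W$. The algebra $\C[W\oplus W]^{\SL_2}$ has dimension five and is minimally generated by seven elements, one of which is $J$ \cite{BP}. So $R$ has dimension four and needs six generators.

\subsection{}
Theorem~\ref{tA} rests on two results valid in all dimensions. We state them here and explain how they are combined.

\begin{theo}\label{tB}
Let $\Gamma$ be a connected reductive group with derived group $G$, and let $V$ be a $\Gamma$-module whose general orbits have codimension at most one. Then $\C[V]^G$ is a polynomial algebra, or
$$\C[V]^G\simeq\C[X_1,\ldots,X_N]/(M_1+M_2+M_3),$$
where the $X_i$ represent irreducible polynomials on $V$, and $M_1,M_2,M_3$ are monomials in pairwise disjoint sets of variables whose degrees $m_i\geqslant2$ satisfy
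$$\frac1{m_1}+\frac1{m_2}+\frac1{m_3}>1 .$$
\end{theo}

The case of codimension zero is due to Sato and Kimura \cite{SK}. In codimension one, factoriality alone gives a complete intersection of trinomials \cite{Pa,HHS}. Log terminality restricts the largest exponents in the monomials, but not the number of equations \cite{ABHW}. The new assertions are that there is only one equation, and that the total degrees are restricted. For quivers, the hypersurface property was proved by Skowro\'nski and Weyman in the tame case \cite{SW}, and by Paquette and Weyman for isotropic Schur roots \cite{PW}.

Our proof studies the leading terms of the invariants of $V\oplus V^*$ along a pencil of logarithmic forms. It is related to the use of symmetric powers of the tangent bundle in \cite{Ma,HLS}.

\begin{defi}\label{dmin}
A pair $(G,V)$, with $G\subset\GL(V)$ connected semisimple, is \emph{minimal} if $\C[V]^G$ is not isomorphic to the algebra of invariants of any such pair $(G',V')$ with $\dim V'<\dim V$.
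\end{defi}

\begin{theo}\label{tC}
Let $(G,V)$ be minimal, let $V=V_1\oplus\cdots\oplus V_k$ with $V_i$ irreducible, and let $Z=\gm^k$ act by homotheties on the summands. Then $Z$ acts on $R$ with finite kernel. In particular $k\leqslant\dim Y$.
\end{theo}

For a minimal pair with $\dim Y=3$, Theorem~\ref{tC} leaves two possibilities. Either Theorem~\ref{tB} applies to $GZ$, or $V$ is irreducible. In the second case, dimension estimates of the kind used in \cite{SK,Li} single out the binary quintic.

Section~\ref{s2} contains three preliminary lemmas. Theorems~\ref{tB} and~\ref{tC} are proved in Sections~\ref{s3} and~\ref{s4}, which are independent of each other. Theorem~\ref{tA} is deduced in Section~\ref{s5}.

\section{Some results on reductive groups}\label{s2}

The statements of this section are standard. We prove them in the form needed later.

\begin{lemma}\label{lss}
Let $G$ be connected semisimple.
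\begin{enumerate}
\item[{\rm(i)}] The algebra $R$ is factorial, its irreducible elements are irreducible in $\C[V]$, and its fraction field is $\C(V)^G$. In particular, $\dim V-\dim G\leqslant\dim Y$.
\item[{\rm(ii)}] Let $Y'\to Y$ be finite, surjective and unramified in codimension one, with $Y'$ normal and irreducible. Then it is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $G$ is connected and has no nontrivial character. So each component of a $G$-stable hypersurface is defined by an invariant, which gives the first three assertions. The inequality follows from Rosenlicht's theorem.

(ii) The morphism is \'etale over an open set $U$ whose complement has codimension at least two. By (i), every $G$-stable prime divisor of $V$ dominates a divisor of $Y$. So the complement of $\pi^{-1}(U)$ has codimension at least two, and $\pi^{-1}(U)$ is simply connected. Hence $\pi$ lifts to $Y'$ over $U$, and the $R$-algebra $\C[Y']$ embeds in $\C[V]$. An element of $\C[V]$ integral over $R$ has a finite $G$-orbit, so it lies in $R$.
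\end{proof}

The next lemma comes from the theory of prehomogeneous spaces \cite[\S4]{SK}.

\begin{lemma}\label{ldual}
Let $\Gamma$ be connected reductive and let $g\in\C[V]$ be a homogeneous semi-invariant of weight $\chi$ and degree $e>0$. There is a semi-invariant $g^*\in\C[V^*]$ of weight $-\chi$ such that the function $v\mapsto g^*(\dd_vg)$ is not zero.
\end{lemma}

\begin{proof}
Choose coordinates in which a maximal compact subgroup of $\Gamma$ acts by unitary matrices. Then $g^*(\xi):=\overline{g(\bar\xi)}$ is a semi-invariant of weight $-\chi$. Let $v$ maximize $|g|$ on the unit sphere. Then $\dd_vg$ vanishes on $v^\perp$, so $\dd_vg=e\,g(v)\,\bar v$ by Euler's formula. Hence $g^*(\dd_vg)=(e\,g(v))^e\,\overline{g(v)}\neq0$.
\end{proof}

Set $O=\C[[s]]$ and $K=\C((s))$. For a one-parameter subgroup $\nu$ acting on a module $E$, write $E^\nu$ for its fixed subspace.

\begin{lemma}\label{liw}
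Let $\Gamma$ be connected reductive, $E$ a $\Gamma$-module and $\nu$ a one-parameter subgroup of $\Gamma$. Let $\mu$ be a one-parameter subgroup defined over $K$ and conjugate to $\nu$ over $\overline K$. If $v\in E(O)$ and $v_0=\lim_{t\to0}\mu(t)v$ exists, then $\Gamma(K)v_0$ meets $E^\nu(O)$.
\end{lemma}

\begin{proof}
As $\Gamma$ is split, $\mu=g\nu g^{-1}$ for some $g\in\Gamma(K)$. Let $P=UL$ be the parabolic subgroup attached to $\nu$, with $U$ its unipotent radical and $L$ the centralizer of $\nu$. Since $\Gamma/P$ is projective, $\Gamma(K)=\Gamma(O)P(K)$. So we may take $g=g_0u$ with $g_0\in\Gamma(O)$ and $u\in U(K)$.

The vector $g^{-1}v$ has only nonnegative $\nu$-weights, and its component of weight zero is $g^{-1}v_0$. Applying $u$ does not change this component. Hence $g^{-1}v_0$ is the component of weight zero of $g_0^{-1}v\in E(O)$.
\end{proof}

\section{Proof of Theorem \ref{tB}}\label{s3}

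We may enlarge $\Gamma$ so that it contains the homotheties. Then all semi-invariants are homogeneous. The algebra $R=\C[V]^G$ is spanned by the semi-invariants of $\Gamma$, and so it is generated by the irreducible ones. If $\Gamma$ has an open orbit, $R$ is polynomial by \cite[\S4]{SK}. Assume from now on that the general orbits have codimension one.

\subsection{}
By L\"uroth's theorem, $\C(V)^\Gamma=\C(u)$ for some $u$. Write $u=f/g$ with $f,g$ coprime. They are semi-invariants of the same weight $\chi$, hence of the same positive degree. Set $F_c=f-cg$ for $c\in\C$, and $F_\infty=g$. The polynomials $F_c$, $c\in\mathbb P^1$, are nonconstant and pairwise coprime. Let $m(c)$ be the number of irreducible factors of $F_c$, counted with multiplicity. For nonzero $\varphi\in\C(u)$ we have, up to a scalar,
\begin{equation}\label{ediv}
\varphi=\prod_{c\in\mathbb P^1}F_c^{\,\mathrm{ord}_c\varphi}.
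\end{equation}

Let $t$ be an indeterminate. The logarithmic differential of a semi-invariant is an equivariant rational map from $V$ to $V^*$, and so is $\dd u$. Hence
$$\tilde\sigma:=\sigma\bigl(v,\ \dd\log g+t\,\dd u\bigr)$$
lies in $\C(u)[t]$ for every $\sigma\in\C[V\oplus V^*]^\Gamma$. The elements $\tilde\sigma$ form a subalgebra $A$ of $\C(u)[t]$. Let $T$ be the tangent bundle of $\mathbb P^1$.

\begin{lemma}\label{llead}
Let $\tilde\sigma\neq0$ have degree $j$ in $t$ and leading coefficient $\varphi$. Then $\varphi\,(\partial/\partial u)^{\otimes j}$ is a regular section of $T^{\otimes j}$. Its order at any point $c$ is at least $j(1-1/m(c))$.
\end{lemma}

\begin{proof}
Choose $c'\neq c$. Then $u_c=F_c/F_{c'}$ is a local coordinate at $c$. Since $F_{c'}/g\in\C(u)$, the equation
$$\dd\log g+t\,\dd u=\dd\log F_{c'}+\tau\,\dd\log u_c$$
defines an affine change of variable $t\mapsto\tau$ over $\C(u)$. So $\tilde\sigma$ has degree $j$ in $\tau$, and the coefficient $\psi$ of $\tau^j$ satisfies
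$$\varphi\,(\partial/\partial u)^{\otimes j}=\psi\,(u_c\,\partial/\partial u_c)^{\otimes j}.$$
It suffices to show that $\mathrm{ord}_c\psi\geqslant-j/m$, where $m=m(c)$.

Write $F_c=p_1\cdots p_m$ with the $p_i$ irreducible, not necessarily distinct, and expand
$$\sigma\Bigl(v,\ s_0\frac{\dd F_{c'}}{F_{c'}}+\sum_{i=1}^ms_i\frac{\dd p_i}{p_i}\Bigr)=\sum_\alpha\varphi_\alpha\,s_0^{\alpha_0}s_1^{\alpha_1}\cdots s_m^{\alpha_m}.$$
Each $\varphi_\alpha$ lies in $\C(u)$, and $F_{c'}^{\alpha_0}p_1^{\alpha_1}\cdots p_m^{\alpha_m}\varphi_\alpha$ is a polynomial on $V$. If $\varphi_\alpha$ has a pole of order $e$ at $c$, then $F_c^e$ divides $p_1^{\alpha_1}\cdots p_m^{\alpha_m}$ by \eqref{ediv}. Counting factors gives $em\leqslant\alpha_1+\cdots+\alpha_m$.

We recover $\tilde\sigma$ by setting $s_0=1-\tau$ and $s_1=\cdots=s_m=\tau$. So $\psi$ is a linear combination of those $\varphi_\alpha$ with $\alpha_1+\cdots+\alpha_m\leqslant j$, and the required inequality follows.
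\end{proof}

\begin{prop}\label{psum}
We have $\sum_{c\in\mathbb P^1}(1-1/m(c))<2$.
\end{prop}

\begin{proof}
Suppose that the sum is at least $2$, possibly infinite. As $T^{\otimes j}$ has degree $2j$, its sections satisfying the conditions of Lemma~\ref{llead} form a space of dimension at most one. So the elements of $A$ of degree at most $j$ in $t$ form a space of dimension at most $j+1$. Two algebraically independent elements of $A$ would make this dimension grow quadratically. Hence $A$ has transcendence degree at most one.

Let $g^*$ be as in Lemma~\ref{ldual}. Then $\sigma_1=fg^*$ and $\sigma_2=gg^*$ are invariants of $V\oplus V^*$. Setting $t=0$ shows that $\tilde\sigma_2\neq0$, and $\tilde\sigma_1/\tilde\sigma_2=u$. So every element of $A$ is algebraic over $\C(u)$, and therefore has degree zero in $t$. By Lemma~\ref{llead} it is constant. This is impossible since $u$ is not constant.
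\end{proof}

\subsection{}
We can now write down the generators and the relation.

\begin{proof}[Proof of Theorem \ref{tB}]
Call $c$ \emph{special} if $m(c)\geqslant2$. By Proposition~\ref{psum} there are at most three special points. If there are three, denote them by $c_1,c_2,c_3$ and set $r=3$; then $\sum_i1/m(c_i)>1$. Otherwise set $r=2$, and choose two points $c_1,c_2$ which include all the special ones.

Let $\mathcal P$ be a set of representatives, up to scalars, of the irreducible semi-invariants other than the $F_c$ with $c\notin\{c_1,\ldots,c_r\}$. The omitted ones are linear combinations of $F_{c_1}$ and $F_{c_2}$, so $\mathcal P$ generates $R$.

A Laurent monomial of weight zero in the elements of $\mathcal P$ lies in $\C(u)$. By \eqref{ediv}, it is proportional to a Laurent monomial in the $F_{c_i}/F_{c_1}$. Thus the lattice of relations between the weights of the elements of $\mathcal P$ has rank $r-1$. So $\mathcal P$ is finite, say with $N$ elements, and their weights generate a lattice of rank $N-r+1$. This rank is the dimension of the general orbits of the torus $\Gamma/G$ in $Y$. These orbits have codimension one, whence
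$$\dim R=N-r+2 .$$

If $r=2$, then $R$ is polynomial. If $r=3$, the kernel of $\C[X_1,\ldots,X_N]\to R$ is a prime ideal of height one. After rescaling the variables, the linear relation between $F_{c_1},F_{c_2},F_{c_3}$ gives an element $M_1+M_2+M_3$ of this kernel, with $\deg M_i=m(c_i)$. The binomial $M_2+M_3$ is squarefree and prime to $M_1$. So the trinomial is irreducible, by Eisenstein's criterion applied to a variable of $M_1$. It therefore generates the kernel.
\end{proof}

\section{Proof of Theorem \ref{tC}}\label{s4}

In this section $R$ is the algebra of invariants of a fixed module of a connected semisimple group, and $Y$ is its spectrum. Lemma~\ref{lss} applies to $Y$. Our reductions do not preserve semisimplicity, so we work in a larger class of groups.

\begin{defi}
A \emph{model} is a reductive group $\Gamma\subset\GL(E)$, not necessarily connected, with an isomorphism $\C[E]^\Gamma\simeq R$ such that the quotient morphism $E\to Y$ has the following property:
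\begin{enumerate}
\item[$(*)$] the pull-back of every prime divisor $B$ of $Y$ has a component of multiplicity one which dominates $B$.
\end{enumerate}
The \emph{dimension} of the model is $\dim E$.
\end{defi}

Pull-backs are defined because $Y$ is factorial. By Lemma~\ref{lss}(i), property $(*)$ is automatic if $\Gamma$ is connected semisimple. A group which does not act faithfully is tacitly replaced by its image.

\subsection{}
We denote by $\Gamma_*$ a principal isotropy group of a model, that is, the stabilizer of a point in a general closed orbit. By Luna's slice theorem \cite{Lu73}, there is a dense open set $Y_*\subset Y$ over which $E\to Y$ is \'etale locally trivial with fibre $\Gamma\times_{\Gamma_*}W$. Here $W$ is a $\Gamma_*$-module such that $\C[W]^{\Gamma_*}=\C$.

\begin{lemma}\label{lmod}
Let $(\Gamma,E)$ be a model.
\begin{enumerate}
\item[{\rm(i)}] The pair $(\Gamma^\circ,E)$ is a model.
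\item[{\rm(ii)}] Suppose that $\Gamma$ is connected and that all its characters are trivial on $\Gamma_*^\circ$. Then every nonzero homogeneous semi-invariant divides a nonzero homogeneous invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The morphism $E\q\Gamma^\circ\to Y$ is a finite Galois covering. By $(*)$, it is unramified along one of the prime divisors above any given $B$, hence along all of them. By Lemma~\ref{lss}(ii) it is an isomorphism.

(ii) Replacing the semi-invariant $p$ by a power, we may assume that its weight is trivial on $\Gamma_*$. It does not vanish identically on a general fibre $\Gamma\times_{\Gamma_*}W$, and it is constant on $W$. So it has no zero on that fibre. Hence some nonzero invariant vanishes on the zero set of $p$. Then $p$ divides a power of this invariant, and also each homogeneous component of that power.
\end{proof}

\begin{lemma}\label{llevi}
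Let $(\Gamma,E)$ be a model with $\Gamma$ connected. If some character $\chi$ of $\Gamma$ is nontrivial on $\Gamma_*^\circ$, then there is a model of smaller dimension.
\end{lemma}

\begin{proof}
Let $C$ be the connected centre of $\Gamma_*^\circ$ and let $N$ be the normalizer of $\Gamma_*$ in $\Gamma$. The group $N$ acts on $C$ through a finite group and fixes the nontrivial character $\chi|_C$. Take a one-parameter subgroup of $C$ pairing positively with $\chi$, and let $\lambda$ be the sum of its $N$-conjugates. Then $\lambda$ is nontrivial, and its centralizer $L$ in $\Gamma$ contains $N$. In particular $E^\lambda\neq E$. We show that $(L,E^\lambda)$ is a model.

Consider the restriction maps
$$\C[E]^\Gamma\longrightarrow\C[E^\lambda]^L\longrightarrow\C[E^{\Gamma_*}]^N .$$
Their composite is an isomorphism by the Luna--Richardson theorem \cite{LR}, and the first one is finite by \cite{Lu75}. So the second is a surjection between domains of the same dimension. Both maps are therefore isomorphisms.

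It remains to check $(*)$. Let $B$ be a prime divisor of $Y$, with equation $h$. Consider the components of the zero set of $h$ in $E^\lambda$ which do not dominate $B$, and let $B'\subsetneq B$ be the closure of the union of their images. Choose a component of the pull-back of $B$ to $E$ as in $(*)$. A general line through a general point of it gives an arc $v\in E(O)$ whose image $\gamma\in Y(O)$ satisfies
$$\gamma(0)\in B\setminus B',\qquad\mathrm{ord}_s\,h(\gamma)=1,\qquad\gamma\in Y_*(K).$$

By Kempf's rational form of the Hilbert--Mumford criterion \cite[Corollary 4.3]{Ke78}, some one-parameter subgroup defined over $K$ takes $v$, in the limit, to a point with closed orbit. By Lemma~\ref{liw}, there is $v'\in E(O)$ above $\gamma$ whose orbit over $\overline K$ is closed.

The stabilizer of $v'$ is $g\Gamma_*g^{-1}$ for some $g\in\Gamma(\overline K)$, unique up to right multiplication by $N(\overline K)$. Since $N$ centralizes $\lambda$, the one-parameter subgroup $g\lambda g^{-1}$ does not depend on $g$. So it is Galois invariant, hence defined over $K$. It fixes $v'$. A second application of Lemma~\ref{liw} gives $v''\in E^\lambda(O)$ above $\gamma$.

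As $h(v'')$ has order one, exactly one irreducible factor of $h|_{E^\lambda}$ vanishes at $v''(0)$, and this factor is simple. Its zero set dominates $B$ because $\gamma(0)\notin B'$.
\end{proof}

\begin{lemma}\label{lslice}
Let $(\Gamma,E)$ be a model with $\Gamma$ connected. If a homogeneous irreducible element $h$ of $R=\C[E]^\Gamma$ is reducible in $\C[E]$, then there is a model of smaller dimension.
\end{lemma}

\begin{proof}
Let $B$ be the zero set of $h$ in $Y$. Write $h=pq$, where $p$ defines a component given by $(*)$. Then $q$ is a nonconstant homogeneous semi-invariant prime to $p$. Its weight is nontrivial, for otherwise $p$ and $q$ would both lie in $R$. Let $X\subset E$ be the affine open set where $q\neq0$.

We have $\C[X]^\Gamma=R$. Indeed, suppose that $r/q^k$ is invariant, with $r\in\C[E]$. Then $rp^k=h^k(r/q^k)$ lies in $R$. It vanishes to order at least $k$ along $p=0$, hence along $B$ by the choice of $p$. So it is divisible by $h^k$ in $R$. Moreover, $X\to Y$ has property $(*)$, since the zero set of $q$ lies above $B$ and does not contain that of $p$.

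The group $\Gamma\times\gm$ acts on $X$, the second factor by homotheties, and has only constant invariants. The fibre of $X\to Y$ above the image of $0\in E$ contains a unique closed $\Gamma$-orbit $\Gamma v$. By uniqueness it is stable under $\gm$, so it is the closed orbit of $\Gamma\times\gm$ in $X$. By \cite{Lu73}, a smooth affine variety on which a reductive group has only constant invariants is equivariantly isomorphic to the normal bundle of its closed orbit. Hence
$$X\simeq\Gamma\times_{\Gamma_v}E',\qquad E'=E/T_v(\Gamma v),$$
and $\C[E']^{\Gamma_v}=R$.

The morphism $\Gamma\times E'\to X$ is smooth and surjective, and its composite with $X\to Y$ factors through $E'$. So $E'\to Y$ has property $(*)$. Finally, $q(v)\neq0$ and $q$ has nontrivial weight. So $\Gamma$ does not fix $v$, and $\dim E'<\dim E$.
\end{proof}

\subsection{}
We apply these lemmas to a model which cannot be reduced.

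\begin{prop}\label{pss}
If $(\Gamma,E)$ is a model of least dimension and $\Gamma$ is connected, then $\Gamma$ is semisimple.
\end{prop}

\begin{proof}
By Lemma~\ref{llevi}, all characters of $\Gamma$ are trivial on $\Gamma_*^\circ$. By Lemmas~\ref{lmod}(ii) and~\ref{lslice}, every homogeneous semi-invariant is invariant. So $\Gamma$ and its derived group $\Gamma'$ have the same invariants.

Each fibre of $E\to Y$ then contains a unique closed $\Gamma'$-orbit. By uniqueness it is stable under $\Gamma$, so it is the closed $\Gamma$-orbit of the fibre. Hence $\Gamma=\Gamma'\Gamma_*$, and $\Gamma=\Gamma'\Gamma_*^\circ$ by connectedness. Thus $\Gamma$ has no nontrivial character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
By Lemma~\ref{lmod}(i) and Proposition~\ref{pss}, the least dimension of a model is attained by a connected semisimple group. So the minimal pair $(G,V)$ is a model of least dimension.

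Let $Z_0$ be the identity component of the kernel of the action of $Z$ on $R$. The group $GZ_0$ has the same quotient morphism as $G$, so $(GZ_0,V)$ is also a model of least dimension. By Proposition~\ref{pss}, $GZ_0$ is semisimple. Its central torus $Z_0$ is therefore trivial.
\end{proof}

\section{Proof of Theorem \ref{tA}}\label{s5}

\subsection{}
We first collect the known facts on small representations that we use. Let $H\subset\GL(W)$ be a connected simple group acting irreducibly, and let $d=\dim W$. Call $H$ \emph{classical} if it equals $\SL(W)$, $\Sp(W)$ or $\SO(W)$.

The nonclassical groups with $d\leqslant\dim H+3$ are the images of the following representations; see \cite{AVE} and the tables of \cite{Lb}:
\begin{itemize}
\item the adjoint representations in rank at least two;
\item $\Sy^k\C^2$ for $k=3,4,5$, and $\Sy^3\C^3$;
\item $\Sy^2\C^n$ for $n\geqslant3$, $\Lambda^2\C^n$ for $n\geqslant5$, and $\Lambda^3\C^n$ for $n=6,7,8$;
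\item the second fundamental representation of $\Sp_{2n}$ for $n\geqslant3$, and the third one of $\Sp_6$;
\item the spin or half-spin representations of $\Spin_n$ for $n=7$ and $9\leqslant n\leqslant14$;
\item the smallest representations of $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_6$ and $\mathrm E_7$.
\end{itemize}
All of them are coregular except $\Sy^5\C^2$ \cite{KPV}. The list shows that every nonclassical $H$ satisfies $d\geqslant4$ and $\dim H\leqslant d(d-1)/2$.

The nonclassical groups with $2d\leqslant\dim H+6$ are given in the table below. In each row, a sum of at most $\kappa$ copies of $W$ is coregular, by Schwarz's classification \cite{Sc}. The last column is established in the proof of Lemma~\ref{ltwo}.
$$\begin{array}{l|c|c|c|c}
(H,W)&d&\dim H&\kappa&H'\\ \hline
(\SL_2,\Sy^3)&4&3&1&\SL_2\\
(\SL_3,\Sy^2)&6&8&2&\SL_3\\
(\SL_n,\Sy^2),\ n=4,5&n(n+1)/2&n^2-1&2&\text{none}\\
(\SL_5,\Lambda^2)&10&24&3&\SL_4,\ \SL_5\\
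(\SL_6,\Lambda^2)&15&35&2&\SL_3\\
(\SL_n,\Lambda^2),\ n\geqslant7&n(n-1)/2&n^2-1&2&\text{none}\\
(\SL_6,\Lambda^3)&20&35&1&\SL_2\\
\Spin_7&8&21&4&\text{none}\\
\Spin_9&16&36&2&\text{none}\\
\Spin_{10}&16&45&3&\text{none}\\
\Spin_{12}&32&66&1&\SL_2\\
\mathrm G_2&7&14&3&\text{none}\\
\mathrm F_4&26&52&2&\text{none}\\
\mathrm E_6&27&78&3&\text{none}\\
\mathrm E_7&56&133&1&\SL_2
\end{array}$$

\begin{lemma}\label{lcor}
The following tensor products are coregular:
\begin{enumerate}
\item[{\rm(i)}] $W\otimes\C^k$ under $H\times\SL_k$, whenever $\SL_k$ appears in the last column of the row of $(H,W)$;
\item[{\rm(ii)}] the products of the standard modules of $\SO_3\times\SO_3$, of $\SO_3\times\SO_4$, and of $\SL_3\times\SL_3\times\SL_3$;
\item[{\rm(iii)}] $\C^4\otimes\C^3\otimes\C^2$ under $\Sp_4\times\SL_3\times\SL_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) and (ii). The group $\SL_5\times\GL_4$ has an open orbit in $\Lambda^2\C^5\otimes\C^4$, which settles this case \cite{SK}. The other modules come from periodic gradings of simple Lie algebras, so they are coregular by \cite{Vi}. In order of appearance, the algebra and the period are
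$$(\mathrm G_2,2),\ (\mathrm F_4,3),\ (\mathrm E_8,5),\ (\mathrm E_7,3),\ (\mathrm E_6,2),\ (\mathrm E_7,2),\ (\mathrm E_8,2)$$
for (i), and $(\mathfrak{so}_6,2)$, $(\mathfrak{so}_7,2)$, $(\mathrm E_6,3)$ for (ii).

(iii) Set $U=\C^3\otimes\C^2$. The invariants of $\Sp_4$ form the algebra $\C[\Lambda^2U]/(\mathrm{Pf})$, where $\mathrm{Pf}$ is the Pfaffian. We have
$$\Lambda^2U=\Sy^2\C^3\oplus\bigl((\C^3)^*\otimes\Sy^2\C^2\bigr).$$
The group $\SL_2$ acts trivially on the first summand and through $\SO_3$ on the second. Its invariants on the second are generated by a Gram matrix $Q'\in\Sy^2(\C^3)^*$ and a determinant $\Delta$, with $\Delta^2=\det Q'$. The $\SL_3$-invariants of a pair $(Q,Q')\in\Sy^2\C^3\oplus\Sy^2(\C^3)^*$ are freely generated by $\det Q$, $\det Q'$, $\mathrm{tr}(QQ')$ and $\mathrm{tr}((QQ')^2)$ \cite{Sc}.

So $\C[\Lambda^2U]^{\SL_3\times\SL_2}$ is freely generated by $\det Q$, $\Delta$, $\mathrm{tr}(QQ')$ and $\mathrm{tr}((QQ')^2)$, of degrees $3,3,3,6$. The cubic invariant $\mathrm{Pf}$ is a nonzero linear combination of the first three. The quotient by $\mathrm{Pf}$ is therefore polynomial.
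\end{proof}

\subsection{}\label{ssirr}
In this subsection $(G,V)$ is minimal, $V$ is irreducible, and $R$ has dimension three and is not polynomial. By Lemma~\ref{lss}(i),
$$\delta:=\dim V-\dim G\leqslant3 .$$

\begin{lemma}\label{lmin}
\begin{enumerate}
\item[{\rm(i)}] The module $V$ is not coregular for any nontrivial connected normal subgroup of $G$.
\end{enumerate}
Let $H\subset\GL(W)$ be a simple factor of $G$, so that $V=W\otimes W'$. Set $d=\dim W$ and $D=\dim W'$.
\begin{enumerate}
\item[{\rm(ii)}] If $H$ is $\SL(W)$, $\Sp(W)$ or $\SO(W)$, then $D\geqslant2d$, $D\geqslant d+2$ or $D\geqslant d$ respectively.
\item[{\rm(iii)}] Let $2\leqslant k\leqslant d\leqslant D$. Then
$$dD-\dim H\geqslant k(D-k)+1,$$
and for $k\geqslant3$ equality holds only if $d=k$ and $H=\SL(W)$. If $H\neq\SL(W)$, then $dD-\dim H\geqslant kD-k(k+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\C[V]^{G_1}$ is polynomial for such a subgroup $G_1$. It is then freely generated by a graded $G$-stable subspace. So $V\q G_1$ is a $G$-module of smaller dimension with algebra of invariants $R$, contrary to minimality.

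(ii) By classical invariant theory, $D$ copies of $W$ are coregular if $D\leqslant d+1$ for $\SL(W)$ and $\Sp(W)$, and if $D\leqslant d-1$ for $\SO(W)$. These values are excluded by (i). If $H=\SL(W)$ and $d<D<2d$, the castling transform $\C^{D-d}\otimes W'^*$, with $\SL_{D-d}$ in place of $H$, is smaller and has the same invariants \cite[\S\S2, 4]{SK}.

(iii) If $H=\SL(W)$, the left side is $d(D-d)+1$, and $x(D-x)$ is strictly increasing for $x\leqslant D/2$. Otherwise $\dim H\leqslant d(d+1)/2$. The function $xD-x(x+1)/2$ is nondecreasing on the integers $x\leqslant D$, and at $x=k$ it exceeds $k(D-k)$ by $k(k-1)/2$.
\end{proof}

\begin{lemma}\label{ltwo}
The group $G$ does not have exactly two simple factors.
\end{lemma}

\begin{proof}
Suppose that $V=W\otimes W'$, with simple factors $H,H'$ and dimensions $d\geqslant d'\geqslant2$. By Lemma~\ref{lmin}(ii), $H$ is neither special linear nor symplectic, and the same holds for $H'$ if $d'=d$. If $H=\SO(W)$, then $d'=d$ and $\delta\geqslant d^2-d(d-1)=d$. So both factors are $\SO_3$, which Lemma~\ref{lcor}(ii) excludes. Hence $H$ is not classical.

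Lemma~\ref{lmin}(iii), applied to $H'$, gives for $2\leqslant k\leqslant d'$
\begin{align}
k(d-k)&\leqslant\dim H+2,\label{e1}\\
kd-k(k+1)/2&\leqslant\dim H+3\qquad\text{if }H'\neq\SL(W').\label{e2}
\end{align}
Recall also that $H'=\SL(W')$ requires $2d'\leqslant d$. By \eqref{e1} with $k=2$, the group $H$ is in the table. By Lemma~\ref{lmin}(i), $d'\geqslant\kappa+1$. We go through the rows.
\begin{itemize}
\item For $\Spin_7$ and $\mathrm G_2$ we have $2(\kappa+1)>d$. So \eqref{e2} applies with $k=\kappa+1$, and it fails: $25>24$ and $18>17$.
\item In the other rows marked ``none'', \eqref{e1} fails for $k=\kappa+1$.
\item For $\Lambda^3\C^6$, $\Spin_{12}$ and $\mathrm E_7$, \eqref{e1} fails for $k=3$. So $H'=\SL_2$.
\item For $\Lambda^2\C^6$, \eqref{e1} fails for $k=4$ and \eqref{e2} fails for $k=3$. So $H'=\SL_3$.
\item For $\Lambda^2\C^5$, \eqref{e2} fails for $k=4$. So $H'$ is $\SL_4$ or $\SL_5$.
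\item For $\Sy^2\C^3$, \eqref{e2} excludes $d'\geqslant4$, and $H'=\SO_3$ gives $\delta=7$. So $H'=\SL_3$.
\item For $\Sy^3\C^2$, $d'=3$ forces $H'=\SO_3$ and $\delta=6$, while $d'=4$ forces $\dim H'\leqslant6$ and $\delta\geqslant7$. So $H'=\SL_2$.
\end{itemize}
Thus $H'$ is in the last column of the table. Then $R$ is polynomial by Lemma~\ref{lcor}(i), a contradiction.
\end{proof}

\begin{lemma}\label{lthree}
The group $G$ has at most two simple factors.
\end{lemma}

\begin{proof}
Suppose that there are $s\geqslant3$ simple factors $H_1,\ldots,H_s$, acting on spaces of dimensions $d_1\geqslant\cdots\geqslant d_s\geqslant2$. If one of the factors with $d_i=d_1$ is the full special linear group, we put it first. Set $d=d_1$ and $D=d_2\cdots d_s$. Then
\begin{equation}\label{e3}
3\geqslant\delta\geqslant dD-\dim H_1-\sum_{i\geqslant2}(d_i^2-1).
\end{equation}

The expression $dD-\sum_{i\geqslant2}(d_i^2-1)$ does not increase when $d_4,\ldots,d_s$ are lowered to $1$ and $d_2,d_3$ are lowered to $2$. Indeed, each unit step lowers $dD$ by at least $2d$ and the sum by at most $2d-1$. So $\dim H_1\geqslant4d-9$. A nonclassical group with this property would be in the table, and no row satisfies it. Hence $H_1$ is classical, and $D\geqslant d$ by Lemma~\ref{lmin}(ii).

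Set $e=d_3\cdots d_s$. By \eqref{e3} and Lemma~\ref{lmin}(iii) with $k=d_2$,
$$3\geqslant\delta\geqslant(e-2)d_2^2+2-\sum_{i\geqslant3}(d_i^2-1)\geqslant(e-s)d_2^2+s .$$
If $s\geqslant4$, then $e\geqslant2^{s-2}\geqslant s$, which is impossible. So $s=3$. If $d_3\geqslant3$, all these inequalities are equalities, and all three factors are $\SL_3$ acting on $\C^3$. This is excluded by Lemma~\ref{lcor}(ii). Hence $d_3=2$ and $D=2d_2$.

Suppose that $H_1=\SL_d$. Then $d_2=d$ by Lemma~\ref{lmin}(ii), and $\delta\leqslant3$ gives $\dim H_2\geqslant d^2-5$. This forces $H_2=\SL_d$, since otherwise $\dim H_2=3$ for $d=3$ and $\dim H_2\leqslant d(d+1)/2$ for $d\geqslant4$. The group $H_1H_2$ then acts on pairs $(A,B)$ of square matrices. Its invariants are freely generated by the coefficients of $\det(\alpha A+\beta B)$; this is the case of the Kronecker quiver in \cite{SW}. This contradicts Lemma~\ref{lmin}(i).

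So $H_1$ is symplectic or orthogonal, and $d\geqslant3$. If $d_2=d$, then $H_2\neq\SL_d$ by our ordering. In that case $\delta=9$ for $d=3$, and $\delta\geqslant d^2-d-3\geqslant9$ for $d\geqslant4$. Hence $d_2<d$. By Lemma~\ref{lmin}(ii), $\dim H_1\leqslant d(D-1)/2$, so \eqref{e3} gives
$$3\geqslant d_2(d-d_2)+\frac d2-2\geqslant\frac{3d}2-3 .$$
Thus $d\leqslant4$. If $d=3$, then $G$ acts as $\SO_3\times\SO_4$. If $d=4$, then $H_1=\Sp_4$; the inequality $D\geqslant6$ gives $d_2=3$, and $\delta\leqslant3$ gives $H_2=\SL_3$. Both modules are coregular by Lemma~\ref{lcor}, a contradiction.
\end{proof}

\begin{prop}\label{pirr}
Under the assumptions of Subsection~\ref{ssirr}, $G=\SL_2$ and $V=\Sy^5\C^2$.
\end{prop}

\begin{proof}
By Lemmas~\ref{ltwo} and~\ref{lthree}, $G$ is simple. It is not classical, since $V$ is not coregular. As $\dim V\leqslant\dim G+3$, the module is in the list at the beginning of the section. The only member of that list which is not coregular is $\Sy^5\C^2$.
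\end{proof}

\subsection{}
It remains to combine these results.

\begin{proof}[Proof of Theorem \ref{tA}]
We may assume that $(G,V)$ is minimal and that $R$ is not polynomial. Let $k$ and $Z$ be as in Theorem~\ref{tC}. If $k=1$, we are in case (2) by Proposition~\ref{pirr}.

Suppose that $k\geqslant2$. By Theorem~\ref{tC} and Lemma~\ref{lss}(i), the field $\C(V)^{GZ}=\C(Y)^Z$ has transcendence degree $3-k\leqslant1$. So Theorem~\ref{tB} applies to $GZ$, and it presents $R$ with four generators. The three monomials involve disjoint nonempty sets of these generators. Hence
$$R=\C[x,y,z,w]/(x^a+y^b+z^cw^d),\qquad\frac1a+\frac1b+\frac1{c+d}>1,$$
with $a,b,c+d\geqslant2$, $c\geqslant1$ and $d\geqslant0$. The elements $x,y,z,w$ are pairwise nonproportional irreducible polynomials on $V$. As $R/zR$ is a domain, $\gcd(a,b)=1$.

Let $e=\gcd(c,d)$ and suppose that $e\geqslant2$. Then $1/a+1/b+1/e>1$. So the surface $\Sigma$ with equation $x^a+y^b+t^e=0$ is a Kleinian singularity $\C^2/F$, with $F\subset\SL_2$ finite and nontrivial. Under this identification, $x$ is a binary form of degree at least two.

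Consider the morphism
$$(x,\ y,\ z^{c/e}w^{d/e})\colon V\longrightarrow\Sigma .$$
The inverse image of the vertex is contained in $\{x=y=0\}$, which has codimension two. So its complement is simply connected, and the morphism lifts there to $\C^2$. The lift extends to $V$ and sends $0$ to $0$. Since a binary form is a product of linear forms, $x$ is a product of at least two polynomials on $V$ vanishing at the origin. This contradicts its irreducibility.

Hence $e=1$. In particular $d\geqslant1$, since $c+d\geqslant2$, and we are in case (3).
\end{proof}

\end{document}
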